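\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{indentfirst}
\usepackage[a4paper,margin=2.5cm]{geometry}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Yc}{Y_{\rm cl}}
\newcommand{\Yq}{Y_{\rm q}}

\begin{document}
\title{Distributed synthesis of many chains:\\ the largest gain of one-way quantum control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest gain that entangled signals can give in the synthesis of chains at remote points is found, up to logarithmic factors, for any number of points and any layout of sources. If each of $m$ points has $K$ possible actions, or receives a signal of dimension $K$, the gain is at most $K^{m/2}$, in place of the known bound $K^{m-1}$. In every layout our bound is reached, up to logarithmic factors, with biphotons alone.
\end{abstract}

\section{Introduction. One-way control of many points}

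Quantum nonlocality entered physics as a test of local realism \cite{CHSH}, and later became a resource for coordinating devices that cannot communicate \cite{CHTW}. Ozhigov \cite{Oz} applied it to one-way control, in which a central processor (CPU) sends signals to peripheral devices and receives no immediate reply. In his example two polymers grow at two remote points, and one EPR pair of photons (a biphoton) per step raises the fraction of glued segments from $3/4$ to $(2+\sqrt2)/4$. The gain, that is, the ratio of these fractions, is about $1.138$.

For two points the limits of this effect are known. The example is the CHSH game, and no game decided by the parity of two bits gives more than about $1.1382$ \cite{CHTW}. With $K$ actions per point, or signals of dimension $K$, the gain is at most of order $K$ (\cite{JP}, \cite{PV}). Buhrman, Regev, Scarpa and de Wolf \cite{BRSW} reached the order $K/\log^2K$ with the game of Khot and Vishnoi \cite{KV}.

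One-way control, however, is meant for many peripheral devices, and here a wide gap remained. For $m$ points and signals of dimension $K$, Palazuelos and Vidick \cite[Section 5.1.2]{PV} give the upper bound $K^{m-1}$. Loubenets \cite{Lo} has the bound $(2K-1)^{m-1}$ for general Bell inequalities, and smaller bounds when there are few settings. For $K$ actions and unlimited entanglement, $K^{m-1}$ follows by guessing all actions but one. We know of no earlier general bound with a smaller power of $K$ in either case. From below, dividing the points into pairs gives about $K^{\lfloor m/2\rfloor}$. Thus states of many photons could conceivably give almost the square of the gain of biphotons.

We show that they cannot. The correct power is $m/2$: it is $3/2$ for three points and $2$ for four. More generally, let the CPU have any collection of sources, each able to prepare an arbitrary entangled state for some group of points. We define a number $\tau$ that counts, with fractions allowed, how many biphotons fit into the available channels and sets of actions. The largest gain is at most $2^\tau$, and biphotons reach it up to a power of $\tau$.

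The new part is the upper bound of Section 4. The matching construction of Section 3 places the game of \cite{KV}, \cite{BRSW} on the links of a network. This idea was used for a triangle by Amr, Palazuelos and de Vicente \cite{APV}, and for general networks by Miethlinger, Castellano, Sekatski and Brunner \cite{MCSB}, in the study of genuinely multipartite nonlocality. We give the calculation in the form needed here.

\section{Synthesis with a network of sources}

Let $m\ge2$ chains grow at $m$ remote points. At each step point $i$ gets a monoblock of type $x_i$ from a finite set, and the tuple $x=(x_1,\dots,x_m)$ has a distribution $\pi$. The point sees only its own type and the signal of the CPU, which is independent of $x$. It attaches the monoblock with a shift $s_i$, chosen among at most $K_i$ possibilities. When the chains are superimposed, the new segment glues with probability $V(x,s)\in[0,1]$, where $s=(s_1,\dots,s_m)$. Such a synthesis problem is an $m$-player nonlocal game. We describe it by the weights
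$$
w(x,s)=\pi(x)V(x,s)\ge0,
$$
which are not all zero.

The \emph{yield} is the probability that a segment glues. The best classical yield is
\begin{equation}\label{cl}
\Yc=\max_{p_1,\dots,p_m}\ \sum_{x,s}w(x,s)\prod_i p_i(s_i|x_i),
\end{equation}
where the $p_i$ are conditional probability distributions. The maximum is attained at deterministic rules, and a common random signal from the CPU cannot increase it. Under quantum control the points share a state $\rho$. Point $i$ measures its part with operators $A^i_{x_i,s_i}\ge0$, $\sum_{s_i}A^i_{x_i,s_i}=I$, and the yield is
\begin{equation}\label{qu}
\Yq=\tr(\rho H),\qquad H=\sum_{x,s}w(x,s)\,A^1_{x_1,s_1}\otimes\dots\otimes A^m_{x_m,s_m}\ge0 .
\end{equation}
The \emph{gain} is $\Yq/\Yc$. The types may be made independent and equiprobable, as in \cite{Oz}, by replacing $V$ with $V\pi/\max\pi$. This multiplies both yields by the same number.

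We now describe the equipment of the CPU. It has finitely many sources. Source $e$ serves a set $R_e$ of points, and sends to $i\in R_e$ a system of dimension at most $d_{e,i}$; we call the pair $(e,i)$ a channel. Each source may prepare any state $\rho_e$, so that $\rho=\bigotimes_e\rho_e$, and each point may measure jointly everything it receives. By linearity, an additional classical random signal does not increase the best yield. We allow $K_i=\infty$ or $d_{e,i}=\infty$, meaning that any finite value is permitted. Unrestricted entanglement corresponds to one source that serves all points.

Let $\Gamma$ be the supremum of the gain over all problems, states and measurements with these resources. The number of monoblock types is not limited.

Suppose that source $e$ sends $t_{e,ij}=t_{e,ji}$ biphotons to a pair of distinct points $i,j\in R_e$. Each photon occupies one qubit of a channel, and its outcome occupies one bit of a shift. This leads to the linear program
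\begin{equation}\label{lp}
\begin{gathered}
\tau=\max\sum_e\sum_{\{i,j\}\subseteq R_e}t_{e,ij},\qquad t_{e,ij}\ge0,\\
\sum_j t_{e,ij}\le\log d_{e,i}\ \text{ for each channel},\qquad
\sum_{e,j}t_{e,ij}\le\log K_i\ \text{ for each point}.
\end{gathered}
\end{equation}
The variables are real, and all logarithms have base 2.

\medskip
\noindent\textbf{Theorem.} \emph{Let $0<\tau<\infty$, and let $b$ be the number of nonzero variables in an optimal solution of \eqref{lp}. Then
\begin{equation}\label{main}
\frac{2^\tau}{(3+3\tau/b)^{2b}}\ \le\ \Gamma\ \le\ 2^\tau .
\end{equation}
The lower bound holds already for control by EPR pairs and projective measurements.}
\medskip

For a fixed layout $b$ is bounded, so $\log\Gamma=\tau-O(\log(2+\tau))$, uniformly in all the $K_i$ and $d_{e,i}$.

The main special case is one common source with $\min(K_i,d_{e,i})=K\ge2$ at every point. Adding the constraints gives $\tau\le\frac m2\log K$. For even $m$ equality holds for $b=m/2$ disjoint pairs with $t=\log K$. For odd $m$ we use one triangle with $t=\frac12\log K$ on its sides and pair the remaining points, so $b=(m+3)/2$. Hence for all $m$
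\begin{equation}\label{uniform}
\frac{K^{m/2}}{(3+3\log K)^{m+3}}\ \le\ \Gamma\ \le\ K^{m/2},
\end{equation}
and for even $m$ the power $m+3$ can be replaced by $m$.

\section{Biphotonic signals}

We prove the lower bound in \eqref{main}. Call each nonzero variable $t_\ell$ of the optimal solution a link $\ell$ between its two points; parallel links are allowed. Put
$$
n_\ell=2^{\lfloor t_\ell\rfloor},\qquad n=\prod_\ell n_\ell,\qquad k_i=\prod_{\ell\ni i}n_\ell .
$$
Then $2^{\tau-b}\le n\le2^\tau$, $k_i\le K_i$ and $\prod_ik_i=n^2$. Fix $0<\eta\le1$.

The cube $\{\pm1\}^{n_\ell}$ is a group under coordinatewise multiplication. The rows of the Sylvester--Hadamard matrix of order $n_\ell$ form a subgroup $S_\ell$, and each of its cosets consists of $n_\ell$ mutually orthogonal vectors. Independently for each link, draw a uniform element $u$ of the cube and an independent element $z$ whose coordinates are independent with mean $\eta$. The two ends of the link are given the cosets $uS_\ell$ and $uzS_\ell$. They choose elements $g$ and $g'$ of their cosets, and the link fits if $gg'=z$.

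The type of the monoblock at point $i$ is the list of its cosets. Its shift is the list of chosen elements, which can be numbered from 1 to $k_i$. The segment glues if all links fit, and $V$ is the conditional probability of this event given the types, for the specified shifts.

Let $\mu_\ell(g,g')=2^{-n_\ell}\Pr(z=gg')$ be the distribution of $(u,uz)$. For fixed $g,g'$, the event that the cosets are $gS_\ell$, $g'S_\ell$ and that $z=gg'$ is the event $\{u\in gS_\ell,\ z=gg'\}$. It has probability $n_\ell\mu_\ell(g,g')$. The weights of the problem are therefore
\begin{equation}\label{weights}
w=n\prod_\ell\mu_\ell(g_\ell,g'_\ell).
\end{equation}

We begin with classical control. The role of the Bell inequality is played by the two-function form of Bonami's hypercontractive inequality \cite[Chapters 9, 10]{OD}: for real functions $f,h$ on the cube,
\begin{equation}\label{hyper}
E_{\mu_\ell}\,f(g)h(g')\le\|f\|_p\,\|h\|_p,\qquad p=1+\eta,
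\end{equation}
where the norms refer to the uniform probability measure.

Take a deterministic rule. Let $f_i$ be the indicator of the lists that point $i$ chooses, as a function on the product of the cubes at that point. Exactly one list is chosen in each product of cosets, so $Ef_i=1/k_i$. By \eqref{weights} the yield is $nE\prod_if_i$.

Consider a link joining $i$ and $j$, and fix the variables of all other links. Only $f_i$ and $f_j$ depend on its pair $(g,g')$. By \eqref{hyper}, the mean of the product does not decrease if we replace them by $(E_gf_i^p)^{1/p}$ and $(E_{g'}f_j^p)^{1/p}$. This removes the link and preserves the $p$-norm of every function. After all links are removed we get $E\prod_if_i\le\prod_i\|f_i\|_p=n^{-2/p}$. Thus
\begin{equation}\label{clKV}
\Yc\le n^{1-2/(1+\eta)}\le n^{-1+2\eta}.
\end{equation}

Under biphotonic control, link $\ell$ carries $\lfloor t_\ell\rfloor$ EPR pairs, which the channel constraints in \eqref{lp} permit. Together they form the state $n_\ell^{-1/2}\sum_{k=1}^{n_\ell}|kk\rangle$. Each end measures in the orthonormal basis $\{g/\sqrt{n_\ell}\}$ given by its coset. By the Born rule the outcomes $g,g'$ have probability $\langle g,g'\rangle^2/n_\ell^3$. Hence
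\begin{equation}\label{quKV}
\Yq=\prod_\ell E\Big(\frac1{n_\ell}\sum_{k=1}^{n_\ell}z_k\Big)^2
=\prod_\ell\Big(\eta^2+\frac{1-\eta^2}{n_\ell}\Big)\ge\eta^{2b}.
\end{equation}
Now take $\eta=b/(b+\tau)$, so that $n^{2\eta}\le2^{2b}$. From \eqref{clKV} and \eqref{quKV},
$$
\frac{\Yq}{\Yc}\ge n^{1-2\eta}\eta^{2b}\ge\frac{2^\tau}{8^b(1+\tau/b)^{2b}}\ge\frac{2^\tau}{(3+3\tau/b)^{2b}} .
$$

\section{Arbitrary entangled signals}

We now prove the upper bound. We first obtain an inequality that holds for any state, and then use the layout of the sources.

\medskip
\noindent\textbf{Lemma.} \emph{Let point $i$ have at most $K_i$ shifts and a space of finite dimension $D_i$, and put $c_i=\min(K_i,D_i)$. For every problem, every state and all measurements,}
\begin{equation}\label{root}
\Yq\le\sqrt{c_1c_2\cdots c_m}\ \Yc .
\end{equation}

\noindent\emph{Proof.} Let $\lambda$ be the largest eigenvalue of the operator $H$ in \eqref{qu}, and let $\psi$ be a unit eigenvector for it. Then $\Yq\le\lambda$. Among products $v=v_1\otimes\dots\otimes v_m$ of unit vectors, choose one for which $\gamma=|\langle\psi|v\rangle|$ is largest. (This overlap is the one that defines the geometric measure of entanglement \cite{WG}.) The maximum exists by compactness, and $\gamma>0$ because product vectors span the space. By homogeneity, for all vectors $u_1,\dots,u_m$,
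\begin{equation}\label{closest}
|\langle\psi|u_1\otimes\dots\otimes u_m\rangle|\le\gamma\prod_i\|u_i\| .
\end{equation}

Each term of $H$ sends $v$ to another product vector. Applying \eqref{closest} term by term, we get
$$
\lambda\gamma=|\langle\psi|H|v\rangle|\le\gamma\sum_{x,s}w(x,s)\prod_i\|A^i_{x_i,s_i}v_i\| .
$$
The overlap $\gamma$ may be extremely small, but it cancels. For $A\ge0$ we have $A^2\le\|A\|A$, and so $\|Av_i\|^2\le\|A\|\langle v_i|A|v_i\rangle$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{two}
\lambda^2\le
\Big(\sum_{x,s}w(x,s)\prod_i\|A^i_{x_i,s_i}\|\Big)
\Big(\sum_{x,s}w(x,s)\prod_i\langle v_i|A^i_{x_i,s_i}|v_i\rangle\Big).
\end{equation}

The second factor is the yield of the classical rule $p_i(s_i|x_i)=\langle v_i|A^i_{x_i,s_i}|v_i\rangle$, so it is at most $\Yc$. For the first factor, note that every measurement operator satisfies $\|A\|\le1$ and $\|A\|\le\tr A$. Consequently
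$$
\sum_{s_i}\|A^i_{x_i,s_i}\|\le\min(K_i,D_i)=c_i\quad\text{for every }x_i .
$$
The numbers $\|A^i_{x_i,s_i}\|/c_i$ can thus be increased to a conditional probability distribution, which is a second classical rule. Since $w\ge0$, the first factor is at most $c_1\cdots c_m\Yc$. This proves \eqref{root}. \hfill$\square$
\medskip

The Lemma already gives the upper bound in \eqref{uniform}. For a general layout we may assume that all $K_i$ and $d_{e,i}$ are finite, since any given control uses finite values, and substituting them cannot increase $\tau$. By linear programming duality, $\tau$ is the minimum of
\begin{equation}\label{dual}
\sum_i\alpha_i\log K_i+\sum_{e}\sum_{i\in R_e}(\beta_{e,i}-\alpha_i)\log d_{e,i}
\end{equation}
under the conditions
\begin{equation}\label{cover}
0\le\alpha_i\le\beta_{e,i},\qquad \beta_{e,i}+\beta_{e,j}\ge1\quad\text{for distinct }i,j\in R_e .
\end{equation}
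Here $\alpha_i$ is the multiplier of a point, and $\beta_{e,i}-\alpha_i$ is the multiplier of a channel.

As for fractional vertex covers \cite{NT}, the minimum is attained with all variables in $\{0,\frac12,1\}$. To see this, take $\theta$ uniform in $(0,\frac12)$. Let $\phi(a)$ be $0$ for $a<\theta$, $1$ for $a>1-\theta$, and $\frac12$ otherwise, and apply $\phi$ to all variables of an optimal solution. The conditions \eqref{cover} are preserved, because $\phi$ is monotone and $\beta_{e,i}<\theta$ forces $\beta_{e,j}>1-\theta$. Also $E\phi(a)=\min(a,1)$, whence
$$
E\phi(\alpha_i)\le\alpha_i,\qquad E\big(\phi(\beta_{e,i})-\phi(\alpha_i)\big)\le\beta_{e,i}-\alpha_i .
$$
So some value of $\theta$ does not increase \eqref{dual}. We fix the resulting optimal solution, and simplify the given quantum control in three steps. The problem, and hence $\Yc$, stays the same throughout.

\emph{First step: points with $\alpha_i=1$.} Such a point discards its signals and chooses a uniformly random shift. Since $A^i_{x_i,s_i}\le I$, the yield falls by a factor at most $K_i$. We trace out the channels leading to it. The point now has a space of dimension 1, and the state is still a product over the sources.

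\emph{Second step: channels with $\alpha_i=0$, $\beta_{e,i}=1$.} We dephase such a channel in a fixed basis. Let $d=d_{e,i}$, let $P_k$ be the basis projectors, and put $Z=\sum_k\zeta^kP_k$, where $\zeta$ is a primitive $d$-th root of unity. Then
$$
\sum_kP_k\rho_eP_k=\frac1d\sum_{j=0}^{d-1}Z^j\rho_eZ^{-j}\ge\frac1d\,\rho_e .
$$
As $H\ge0$, the yield falls by a factor at most $d_{e,i}$. When all these channels have been treated, each source emits a mixture of pure states in which its dephased channels are in basis states. The yield is linear in each $\rho_e$. We can therefore replace each mixture in turn by one of these pure states without lowering the yield.

\emph{Third step: the remaining channels.} Restrict every channel to the support of its reduced state, and compress the measurement operators accordingly. The yield is unchanged, and the dephased channels now have dimension 1. On the channels that were neither traced out nor dephased, the pair $(\alpha_i,\beta_{e,i})$ is one of
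$$
(0,0),\qquad(0,\tfrac12),\qquad(\tfrac12,\tfrac12),\qquad(\tfrac12,1).
$$
Suppose that a source $e$ has a channel $(e,j)$ of kind $(0,0)$. By \eqref{cover}, all its other channels have $\beta=1$. Thus $(e,j)$ is its only channel of this kind, and its other remaining channels are of kind $(\frac12,1)$. The state of the source is pure. By the Schmidt decomposition, the restricted channel $(e,j)$ has dimension at most
\begin{equation}\label{schmidt}
\prod_{i\in R_e:\ (\alpha_i,\beta_{e,i})=(1/2,\,1)}d_{e,i},
\end{equation}
where an empty product equals 1.

The space of a point with $\alpha_j=0$ consists of channels of kinds $(0,\frac12)$ and $(0,0)$. Bound the former by their own $d_{e,j}$, and the latter by \eqref{schmidt}. Every channel with $\beta_{e,i}-\alpha_i=\frac12$ is used at most once in these bounds, and no other channel is used. The new dimensions $D_j$ therefore satisfy
$$
\prod_{j:\ \alpha_j=0}D_j\le\prod_{(e,i):\ \beta_{e,i}-\alpha_i=1/2}d_{e,i}.
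$$
Apply the Lemma to the simplified control, with $c_i\le D_i$ if $\alpha_i=0$, $c_i\le K_i$ if $\alpha_i=\frac12$, and $c_i=1$ if $\alpha_i=1$. Restoring the factors lost in the first two steps, we find for the original control
$$
\frac{\Yq}{\Yc}\le
\prod_{\alpha_i=1}K_i
\prod_{\beta_{e,i}-\alpha_i=1}d_{e,i}
\prod_{\alpha_i=1/2}\sqrt{K_i}
\prod_{\beta_{e,i}-\alpha_i=1/2}\sqrt{d_{e,i}}\ =\ 2^\tau ,
$$
by \eqref{dual}. This completes the proof of the Theorem.

\medskip
We note three consequences. The first is an explicit answer for one common source and unequal points, with finite $c_i=\min(K_i,d_{e,i})$. Minimizing \eqref{dual} over $\alpha$ leaves $\sum_i\beta_{e,i}\log c_i$. In a solution with values in $\{0,\frac12,1\}$, either all $\beta_{e,i}\ge\frac12$, or one of them is 0 and the others are 1. Hence
$$
2^\tau=\min\Big\{\sqrt{c_1\cdots c_m},\ \frac{c_1\cdots c_m}{\max_ic_i}\Big\}.
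$$

The second concerns an individual problem. Let $W=\sum_{x,s}w(x,s)$ be the mean number of tuples of shifts that glue. The first factor in \eqref{two} is at most $W$, so
$$
\Yq\le\sqrt{W\,\Yc},
$$
whatever the numbers of points and shifts and the dimensions. The problem of Section 3 has $W=n$, so \eqref{clKV} and \eqref{quKV} show that this inequality is also sharp up to logarithmic factors.

The third is a statement about hidden variables. For every distribution $P(s|x)$ that the network can produce, there is a local hidden variable distribution $L$ such that
$$
P(s|x)\le2^\tau L(s|x)\quad\text{for all }x,s .
$$
Indeed, the real arrays bounded above by $2^\tau L$ for some local $L$ form a closed convex set, which is stable under decreasing any entry. A linear functional separating $P$ from this set would have nonnegative coefficients. After rescaling, it would be a synthesis problem with gain greater than $2^\tau$.

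\section{Conclusion}

We have found the largest gain of one-way quantum control, up to logarithmic factors, for every layout of sources. It is $2^\tau$, where $\tau$ is the number of biphotons that the layout can accommodate. For $m$ points with $K$ shifts it is $K^{m/2}$, however large the entangled state may be. A ring of biphotonic links between neighbours, with $t=\frac12\log K$ on each link, already has the same $\tau$ as an unrestricted common source.

The result compares the best problems for each resource, and states of many photons may still be preferable for a particular problem. It concerns ratios of yields. Ratios of signed quantities, such as the criticality index of \cite{Oz}, are unbounded even for three points with two shifts \cite{PG}. The exact power of the logarithm in \eqref{main} is not determined here. For the same reason we do not determine the growth rate in $m$ for a small fixed $K$. For the two shifts of \cite{Oz}, independent copies of that example give $1.138^{\lfloor m/2\rfloor}$, while our bound lowers the elementary limit $2^{m-1}$ to $2^{m/2}$.

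\end{document}
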